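# A short proof of Kochetkov's formula for weighted plane trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochetkov's formula counts weighted bicoloured plane trees with prescribed labelled vertex weights. We give a self-contained proof, about a page long, for arbitrary real weights. Joining a black planted tree to a white one gives a factorization of generating functions, and the formula follows by taking a logarithm and extracting one coefficient. The same joining operation gives a short proof of the Lu–Song correspondence between these trees and permutations.

## 1. Introduction

Let $S$ be a set of $N\ge 2$ elements and let $w:S\to\mathbb R\setminus\{0\}$. The *charge* of $A\subseteq S$ is $w(A)=\sum_{s\in A}w(s)$. A nonempty set of charge zero is *balanced*. We assume that $S$ is balanced. Call $s$ *black* if $w(s)>0$ and *white* if $w(s)<0$.

A *weighted tree* on $A\subseteq S$ is a tree with vertex set $A$, together with a cyclic order of the edges at each vertex and a positive real weight on each edge, such that

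- every edge joins a black vertex to a white vertex;
- the weights of the edges at each vertex $s$ add up to $|w(s)|$.

As usual, the cyclic orders encode an embedding in the plane up to orientation-preserving homeomorphism. Let $t$ be the number of weighted trees on $S$. In the notation of Lu and Song [8], $t=|\mathrm{Tree}(\Xi_F)|$ for the full passport $\Xi_F=(S,\mathbf 1,w)$. The following is the main theorem of their paper.

**Theorem 1** (Kochetkov's formula [7]; [8, Theorem 1.4]). *We have*

$$
t=\sum_{\pi}(-1)^{|\pi|-1}(N-1)^{|\pi|-2}\prod_{A\in\pi}(|A|-1)!,
$$

*where $\pi$ runs over the partitions of $S$ into balanced blocks. In particular, $t=(N-2)!$ in the non-decomposable case, that is, when no proper subset of $S$ is balanced.*

### Previous proofs

Kochetkov [7] works with integer weights. He treats the non-decomposable case by passing to Belyi functions and counting the solutions of a polynomial system, and he credits a conditional version of this case to Dremov. He then reaches the general case by perturbing the weights and applying inclusion–exclusion. Adrianov, Pakovich and Zvonkin present this proof in [1, §11.4] and ask for a bijective proof of the non-decomposable case [1, Chapter 12].

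The same numbers count meromorphic differentials on the sphere with one zero and simple poles of prescribed residues. Sugiyama [12, 13] studied this count through fixed-point multipliers of polynomials, obtaining first a recursion and then a closed formula. Gendron and Tahar [4] used decorated trees to treat residues with at most one vanishing partial sum, up to complement. Chen and Prado [2] treated arbitrary residues by intersection theory. The papers [2, 4] also allow poles of higher order, which we do not consider.

The most elementary previous proof that I know is that of Lu and Song [8]; see also the account in [9, §2.2]. It holds for real weights and has two stages.

1. Two geometric constructions, "combing" and "folding", give a bijection between twice-marked trees and certain permutations. This settles the non-decomposable case and answers the question of [1].
2. The general case is deduced using a recursion for positive permutations, a perturbation of the weights, a Stirling-number identity on the poset of partitions, a finite-difference identity, and two strong inductions.

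### What is new

The new contribution is the proof in Section 2. It rests on the identity

$$
(1-B)(1-W)=1+R-X,
$$

where $B$, $W$, $R$ and $X$ enumerate black planted trees, white planted trees, edge-marked trees and single vertices. I have not found this identity in the literature on the problem. The proof treats all real weights at once. It needs no separate non-decomposable case, no permutation model, no perturbation, no induction and no inclusion–exclusion argument, and it quotes no enumeration theorem.

The two techniques applied to the identity are classical. Taking logarithms and separating terms by sign is the Wiener–Hopf argument associated with Spitzer's identity [10], [3, Chapter XVIII]; Gessel [5] developed it for formal series. The coefficient extraction adapts the residue proof of Lagrange inversion [6], [11, §5.4]. Both steps are written out in full below.

Section 3 is not needed for Theorem 1. It shows that our one lemma also yields the bijective theorem of [8].

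## 2. Proof of Theorem 1

### Step 1. Merging two planted trees

A *planted tree* is defined like a weighted tree, except that one vertex, the *root*, carries an extra half-edge, the *stem*. The stem has a positive weight, and it takes part in the cyclic order and in the weight sum at the root. Each single vertex forms a planted tree in exactly one way.

The *colour* of a planted tree is the colour of its root, and its *charge* is the charge of its vertex set. Each full edge contributes to the charge once with each sign, so only the stem remains. Hence:

> $(*)$ A planted tree whose stem has weight $p$ has charge $p$ if it is black, and charge $-p$ if it is white.

The same cancellation on one side of an edge shows that the edge weights are determined by the underlying tree and its root, if it has one. So all the families counted below are finite.

**Lemma 2.** *There is a bijection, preserving the set of vertices used, from pairs of vertex-disjoint planted trees, one black and one white, to the disjoint union of*

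- *the planted trees with at least two vertices, and*
- *the weighted trees with one marked edge.*

*Proof.* Let the two stems have weights $p$ and $q$. Join them into an edge $e$ of weight $\min(p,q)$. If $p=q$, mark $e$. If $p\ne q$, give the vertex that had the heavier stem a new stem of weight $|p-q|$, placed immediately after $e$ in the cyclic order. The weight sum at every vertex is unchanged. We call this operation *merging*.

To invert it, let $e$ be the marked edge or the edge immediately before the stem, as the case may be. Cut $e$ into two stems, each with the weight of $e$. If there was an old stem, delete it and add its weight to the new stem at the same vertex. The two operations undo each other. ∎

### Step 2. Taking the logarithm

Work in the commutative ring $\mathbb Q[x_s:s\in S]/(x_s^2:s\in S)$. It has the basis $x^A=\prod_{s\in A}x_s$ for $A\subseteq S$. Give $x^A$ degree $|A|$ and charge $w(A)$. The product $x^Ax^{A'}$ is zero unless $A$ and $A'$ are disjoint, in which case degrees and charges add. Elements without constant term are nilpotent, so the logarithms and exponentials below are finite sums and obey the usual rules.

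Let $B$, $W$ and $R$ be the sums of $x^{\text{vertex set}}$ over all black planted trees, all white planted trees and all edge-marked weighted trees, respectively, on subsets of $S$. Put $X=\sum_s x_s$ and $c=1+R$. A tree on $S$ has $N-1$ edges, so the coefficient of $x^S$ in $c$ is

$$
[x^S]\,c=(N-1)\,t. \tag{1}
$$

Lemma 2 says that $BW=(B+W-X)+R$, that is,

$$
(1-B)(1-W)=c-X .
$$

Taking logarithms gives

$$
\log(1-B)+\log(1-W)=\log c-\sum_{n\ge1}\frac{X^n}{n}\,c^{-n}.
$$

Keep only the terms of charge zero. By $(*)$, every monomial of $\log(1-B)$ has positive charge and every monomial of $\log(1-W)$ has negative charge, so the left side disappears. Every monomial of $c$, and hence of $\log c$ and $c^{-n}$, has charge zero. Since $X^n=n!\sum_{|A|=n}x^A$, we obtain

$$
\log c=\sum_{A\text{ balanced}}(|A|-1)!\;x^A\,c^{-|A|}. \tag{2}
$$

### Step 3. Extracting the coefficient

Let $F_n$ be the part of degree $n$ of the product

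$$
\prod_{A\text{ balanced}}\Bigl(1+(1-N)\,(|A|-1)!\;x^A\Bigr).
$$

Multiply (2) by $1-N$ and exponentiate. Each summand of (2) has square zero, so the result is this product with every $x^A$ replaced by $x^Ac^{-|A|}$. Thus $c^{1-N}=\sum_{n=0}^N F_n\,c^{-n}$, or

$$
c=F_N+\sum_{k=1}^{N}F_{N-k}\,c^{k}. \tag{3}
$$

Let $D$ be the derivation given by $Dx^A=|A|\,x^A$. For $k\ge1$, the element

$$
c^k\,(1-c^{-1}Dc)=c^k-\tfrac1k\,D(c^k)
$$

has no terms of degree $k$. So if we multiply (3) by $1-c^{-1}Dc$ and take the part of degree $N$, the whole sum over $k$ vanishes. As $1-c^{-1}Dc$ has constant term $1$, what remains is

$$
[x^S]\,(c-Dc)=[x^S]\,F_N .
$$

By (1) and the definition of $F_N$, this reads

$$
(1-N)(N-1)\,t=\sum_\pi(1-N)^{|\pi|}\prod_{A\in\pi}(|A|-1)! .
$$

Dividing by $-(N-1)^2$ proves the formula. In the non-decomposable case the only partition is $\{S\}$, and it contributes $(N-1)!/(N-1)=(N-2)!$. ∎

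## 3. Supplement: the bijection with permutations

For an ordering $(s_1,\dots,s_N)$ of $S$, put $H_0=0$ and $H_i=w(s_1)+\dots+w(s_i)$. Let

$$
J_k=\{\,j\in\{0,\dots,k\}: H_j\text{ lies weakly between }0\text{ and }H_i\text{ whenever }j\le i\le k\,\}.
$$

The ordering is a *tree permutation* if $H_l\ne H_j$ whenever $1\le l\le N-1$ and $j\in J_{l-1}$. The cases $H_j=0$, $H_j>0$ and $H_j<0$ are the three conditions that define tree permutations in [8, §2.2]. In the non-decomposable case $H_0,\dots,H_{N-1}$ are distinct, so every ordering is a tree permutation.

**Algorithm.** Push $s_1,\dots,s_{N-1}$ in turn onto a stack, as one-vertex planted trees. After each push, as long as the top two trees have opposite colours, merge them; if their stems have equal weight, stop and *fail*. At the end, attach the stems of the trees on the stack to $s_N$, in cyclic order from bottom to top.

This is the combing map of [8] recast in terms of merging. With Lemma 2 it can be inverted one step at a time, so no folding construction is needed.

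**Theorem 3** (cf. [8, Theorem 2.11]). *Fix distinct $a,b\in S$. The algorithm is a bijection from the tree permutations with $s_1=a$ and $s_N=b$ to the weighted trees on $S$. In the non-decomposable case, it is a bijection from the $(N-2)!$ orderings of $S\setminus\{a,b\}$ to the weighted trees on $S$.*

*Proof.* A *state* consists of a nonempty stack $(P_1,\dots,P_m)$ of planted trees, listed from the bottom, and a word $u$ of unread vertices, such that

- each element of $S\setminus\{b\}$ occurs exactly once, and $b$ does not occur;
- $a$ lies in $P_1$, and $P_1,\dots,P_{m-1}$ all have the same colour.

A state is *initial* if the stack consists of the single vertex $a$. It is *final* if $u$ is empty and all the $P_i$ have the same colour. Each push or successful merge takes a state to a state, and a run from an initial state either fails or ends in a final state.

*Final states correspond to trees.* In a final state the stack has total charge $-w(b)$. By $(*)$, its trees have the colour opposite to $b$ and their stems have total weight $|w(b)|$. Attaching them to $b$ therefore gives a weighted tree. Conversely, deleting $b$ from a weighted tree leaves a cyclic list of planted trees of one colour, which we read starting from the one that contains $a$.

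*Successful runs correspond to final states.* An initial state has no predecessor, and every other state has exactly one:

- If $P_m$ is a single vertex, the predecessor is obtained by returning that vertex to the front of $u$.
- Otherwise it is obtained by splitting $P_m$ as in Lemma 2. Exactly one order of the two pieces gives a state, because the lower piece must contain $a$ if $m=1$ and must have the colour of $P_1$ if $m\ge2$.

Passing to the predecessor increases the bounded integer $m+2|u|$. So each final state is reached from exactly one initial state.

*The run succeeds exactly for tree permutations.* Suppose $s_1,\dots,s_k$ have been processed without failure. The trees on the stack then have one colour and occupy consecutive segments of $s_1\cdots s_k$, with boundaries $0=j_0<j_1<\dots<j_m=k$. We show by induction that the set of boundaries is $J_k$. For $k=1$ both sets are $\{0,1\}$.

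Now process $s_l$, where $l=k+1\le N-1$. By symmetry assume that the stack is black, so that $0=H_{j_0}<H_{j_1}<\dots<H_{j_m}$. Once $s_l$ has been merged with $P_m,\dots,P_{r+1}$, the result has charge $H_l-H_{j_r}$. Charge zero means failure, and merging continues exactly when the charge is negative and $r\ge1$.

Hence the algorithm fails on $s_l$ exactly when $H_l=H_j$ for some $j\in J_{l-1}$. Otherwise it removes the boundaries $j>0$ with $H_j>H_l$ and adds the boundary $l$, which turns $J_{l-1}$ into $J_l$. This completes the induction, and the failure condition is the one excluded in the definition of a tree permutation. ∎
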